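\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\one{\mathbf{1}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\McL}{McL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\POmega}{P\Omega}

\title[Locally connected $4$-CH graphs]{A short classification of the locally connected $4$-connected-homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{connected-homogeneous graph, locally connected graph, strongly regular graph, eigenvalue}
\subjclass[2010]{05E30, 05E18, 05C75, 20B25}

\begin{document}

\begin{abstract}
A graph is $4$-connected-homogeneous ($4$-CH) if each isomorphism between two connected induced subgraphs with at most four vertices is the restriction of an automorphism. Devillers, Fawcett, Praeger and Zhou showed that a connected, locally finite, locally connected $4$-CH graph is complete, complete multipartite, the Schl\"afli graph or the McLaughlin graph. We give a short proof of their theorem. Like them, we start from the list of finite $3$-homogeneous graphs, but we treat all possible local graphs at once, by computing the order of a $\mu$-graph from eigenvalues in two ways. No computer is used.
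\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $k$ be a positive integer. A graph is called $k$\textit{-homogeneous} when each isomorphism between two of its induced subgraphs with at most $k$ vertices is the restriction of an automorphism, and \textit{homogeneous} when this is so for every $k$. Few finite graphs have this much symmetry. The homogeneous ones were found by Gardiner~\cite{Gar1976} and by Gol'fand and Klin~\cite{GolKli1978}, and Cameron~\cite{Cam1980} showed that $5$-homogeneity gives nothing new. With the help of the classification of the finite simple groups (CFSG), Buczak~\cite{Buc1980} settled the case $k=4$, and Cameron and Macpherson~\cite{CamMac1985} the case $k=3$. See \cite{Cam2026,LiYinZho2026} for recent accounts.

If the condition is imposed only on connected induced subgraphs, the graph is called $k$\textit{-connected-homogeneous}, or $k$\textit{-CH}. Gardiner~\cite{Gar1978} and Enomoto~\cite{Eno1981} determined the locally finite graphs that are $k$-CH for every $k$, and Li and Zhou~\cite{LiZho2018} studied the much larger class of finite $3$-CH graphs. This paper concerns the following theorem of Devillers, Fawcett, Praeger and Zhou \cite[Theorem~1.2]{DFPZ}. In it, \textit{locally connected} means that every neighbourhood induces a non-empty connected graph; the graphs that occur are described in \S\ref{s:graphs}.

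\begin{thm}[\cite{DFPZ}]
\label{thm:main}
A connected, locally finite, locally connected graph is $4$-CH if and only if it is one of the following.
\begin{itemize}
\item[(i)] $K_n$ with $n\geq 2$, or $K_{m[r]}$ with $m\geq 3$ and $r\geq 2$.
\item[(ii)] The Schl\"afli graph.
\item[(iii)] The McLaughlin graph.
\end{itemize}
The graphs in \textup{(i)} are homogeneous, and the Schl\"afli graph is $4$-homogeneous. Neither the Schl\"afli graph nor the McLaughlin graph is $5$-CH.
\end{thm}

The local graph $\Sigma$ of such a graph $\Gamma$ is $3$-homogeneous, so it appears in the list of Cameron and Macpherson. The proof in \cite{DFPZ}, which is the only one we know of, takes the members of this list and their complements one at a time. Most are excluded through the ``unique $x$ property'', which is established under five separate sets of hypotheses. Others require the work of Buekenhout and Hubaut~\cite{BueHub1977} on locally polar spaces, that of Kantor and Liebler~\cite{KanLie1982} on classical groups of rank~$3$, or an analysis of subgroups of sporadic groups. Finally, a computer is used to show that the McLaughlin graph is $4$-CH.

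We begin with the same list, and this is our only use of the CFSG. We then apply one argument to every $\Sigma$. Let $M$ be the set of common neighbours of two non-adjacent vertices $x$ and $y$ of $\Gamma$, viewed inside $\Gamma(x)\simeq\Sigma$. We show that $M$ is a part of an equitable partition of $\Sigma$ into two parts, and that $M$ induces a strongly regular graph having an eigenvalue in common with $\Sigma$. Each fact gives a formula for $|M|$ in terms of $\Sigma$ alone (Proposition~\ref{prop:key}), and the formulas agree for just two graphs $\Sigma$. The classical uniqueness theorems for the Schl\"afli and McLaughlin graphs then identify $\Gamma$.

The tools are well known. Comparing an induced path with a geodesic is a device used throughout \cite{DFPZ}, following Gardiner~\cite{Gar1978}. Our first formula is the usual one for the size of a regular (or intriguing) set in a strongly regular graph; see \cite{BamDeCDur,BroVan2022}. For the second, we extend an eigenvector of a subgraph by zero, an idea that comes from the work of Cameron, Goethals and Seidel~\cite{CamGoeSei1978} on subconstituents and of Haemers and Higman~\cite{HaeHig1989} on strongly regular decompositions. Our contribution is to observe that $4$-connected-homogeneity makes both available for the same set~$M$. We do not consider the locally disconnected graphs studied in \cite{DFPZ}.

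The background material, including the classification theorems that we quote, is collected in~\S\ref{s:prelim}. The two formulas are proved in \S\ref{s:CH}. In \S\ref{s:LC}, we compare them, check by hand that the McLaughlin graph is $4$-CH, and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{s:prelim}

Graphs are simple and undirected. Our reference for standard facts about strongly regular graphs, including those in \S\ref{s:defn} and \S\ref{s:graphs}, is \cite{BroVan2022}.

\subsection{Notation and definitions}
\label{s:defn}

We write $\Gamma(u)$ for the neighbourhood of a vertex $u$ of a graph $\Gamma$, and $\overline{\Gamma}$ for the complement of $\Gamma$. A set of vertices is identified with the subgraph that it induces. The graphs $\Gamma(u)$ are the \textit{local graphs} of $\Gamma$, and the graphs $\Gamma(x)\cap\Gamma(y)$, for $x$ and $y$ at distance~$2$, are its $\mu$\textit{-graphs}. If $G\leq\Aut(\Gamma)$, then $G_{x,y,\ldots}$ is the subgroup fixing each of $x,y,\ldots$.

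A \textit{strongly regular} graph with parameters $(v,k,\lambda,\mu)$ is a finite $k$-regular graph on $v$ vertices, neither complete nor edgeless, in which two distinct vertices have $\lambda$ or $\mu$ common neighbours according as they are adjacent or not. It is \textit{primitive} if $0<\mu<k$; otherwise it is disconnected or complete multipartite. On the orthogonal complement of the all-ones vector $\one$, its adjacency matrix has exactly two eigenvalues $\theta$ and $\sigma$, the \textit{restricted eigenvalues}, and
\begin{equation}
\label{eq:srg}
\theta+\sigma=\lambda-\mu,\qquad \theta\sigma=\mu-k,\qquad (v-k-1)\mu=k(k-\lambda-1).
\end{equation}
In particular, $(\theta+1)(\sigma+1)=-(k-\lambda-1)$. The complement has parameters $(v,v-k-1,v-2k+\mu-2,v-2k+\lambda)$ and restricted eigenvalues $-1-\theta$ and $-1-\sigma$.

We need one more parameter. If $\Sigma$ is a primitive strongly regular graph that is $3$-homogeneous, then its $\mu$-graphs are regular and all have the same valency. We write this valency as $\mu-1-\alpha$. Thus $\alpha=\alpha(\Sigma)$ is the valency of the complement of a $\mu$-graph.

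\subsection{Families of graphs}
\label{s:graphs}

The graph $K_{m[r]}$ is complete multipartite, with $m$ parts of size $r$. The grid $K_n\Box K_n$ is the line graph of $K_{n,n}$; it is self-complementary when $n=3$. For a non-degenerate quadratic form $Q$ of type $\varepsilon\in\{+,-\}$ on $\mathbb{F}_2^{2m}$, the graph $VO^\varepsilon_{2m}(2)$ joins distinct vectors $a$ and $b$ when $Q(a+b)=0$. The graph $Q_5^-(q)$ joins distinct singular $1$-spaces of a non-degenerate quadratic form of minus type on $\mathbb{F}_q^6$ when they are orthogonal. It is the point graph of a generalised quadrangle: each edge lies in a unique maximal clique, or \textit{line}, which has $q+1$ points, and each point outside a line has exactly one neighbour on it.

The \textit{Clebsch graph} is the complement of $VO_4^-(2)$. The \textit{Schl\"afli graph} is the complement of $Q_5^-(2)$, and its local graph is the Clebsch graph. The \textit{Higman--Sims} and \textit{McLaughlin graphs} are the rank~$3$ graphs of valencies $22$ and $112$ for the sporadic groups of the same names. The local graph of the McLaughlin graph is $Q_5^-(3)$. Parameters and restricted eigenvalues are recorded in Table~\ref{tab:list}, whose last two columns are justified in \S\ref{s:basic}.

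\begin{table}[ht]
\footnotesize
\renewcommand\arraystretch{1.35}
\setlength\tabcolsep{4pt}
\begin{tabular}{lllll}
\hline
$\Sigma$ & $(v,k,\lambda,\mu)$ & eigenvalues & $\alpha(\Sigma)$ & $\alpha(\overline{\Sigma})$\\
\hline
$K_n\Box K_n$ & $(n^2,\,2n-2,\,n-2,\,2)$ & $n-2,\ -2$ & $1$ & $2n-5$\\
$VO^\varepsilon_{2m}(2)$ & $(4t^2,\,2t^2+t-1,\,t^2+t-2,\,t^2+t)$ & $t-1,\ -t-1$ & $t(t+1)/2$ & $t^2/2-1$\\
$Q_5^-(q)$ & $((q+1)(q^3+1),\,q^3+q,\,q-1,\,q^2+1)$ & $q-1,\ -q^2-1$ & $q^2$ & $(q-2)(q^2+1)+1$\\
Higman--Sims & $(100,22,0,6)$ & $2,\ -8$ & $5$ & $10$\\
McLaughlin & $(275,112,30,56)$ & $2,\ -28$ & $45$ & $20$\\
\hline
\end{tabular}
\medskip
\caption{Here $n\geq 3$, $q$ is a prime power, and $t=\varepsilon 2^{m-1}$ with $m\geq 2$ and $t\neq 2$.}
\label{tab:list}
\end{table}

\subsection{Classification theorems}
\label{s:results}

The first result is the primitive case of \cite[Corollary~1.2]{CamMac1985}; see also \cite[Theorem~1.7]{LiYinZho2026}. The graph $VO_4^+(2)$ is omitted from Table~\ref{tab:list} because it is the complement of $K_4\Box K_4$.

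\begin{thm}[\cite{CamMac1985}]
\label{thm:3hom}
The $3$-homogeneous primitive strongly regular graphs are the pentagon, the graphs in Table~\ref{tab:list}, and their complements.
\end{thm}

\begin{thm}[\cite{Sei1968,GoeSei1975}]
\label{thm:unique}
The Schl\"afli graph and the McLaughlin graph are the only strongly regular graphs with parameters $(27,16,10,8)$ and $(275,112,30,56)$, respectively.
\end{thm}

As in \cite{DFPZ}, we also quote the fact that the Schl\"afli graph is $4$-homogeneous \cite{Buc1980}; see also \cite[\S2]{Cam2026}.

\subsection{Basic results}
\label{s:basic}

\begin{lemma}
\label{lemma:alpha}
The values of $\alpha(\Sigma)$ and $\alpha(\overline{\Sigma})$ are as given in Table~\ref{tab:list}.
\end{lemma}

\begin{proof}
The $\mu$-graphs of $K_n\Box K_n$, $Q_5^-(q)$ and the Higman--Sims graph are edgeless, so $\alpha=\mu-1$. Those of the McLaughlin graph have valency $10$, the parameter $\mu$ of its local graph, so $\alpha=45$. For $VO^\varepsilon_{2m}(2)$, let $B$ be the bilinear form of $Q$, and choose singular vectors $e$ and $f$ with $B(e,f)=1$. The $\mu$-graph of $0$ and $e+f$ consists of the singular vectors $w$ with $B(w,e)\neq B(w,f)$. It is therefore partitioned by the closed neighbourhoods of its vertices $e$ and $f$, so $\alpha=\mu/2$.

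For the last column, take distinct vertices $x,y,z$ of $\Sigma$ among which $xz$ is the only edge, and let $b$ be their number of common neighbours. Counting the edges between $\Sigma(x)\cap\Sigma(y)$ and $\Sigma(x)\setminus\Sigma(y)$ gives $\mu(\lambda-\mu+1+\alpha)=(k-\mu)b$. Now $\alpha(\overline{\Sigma})$ is the number of vertices of $\Sigma(y)$ adjacent to neither $x$ nor $z$, so
\[
\alpha(\overline{\Sigma})=k-2\mu+b=k-2\mu+\frac{\mu(\lambda-\mu+1+\alpha)}{k-\mu}.\qedhere
\]
\end{proof}

\section{Properties of $4$-CH graphs}
\label{s:CH}

Nothing in this section depends on a classification theorem. Adjoining $u$ to a subset of $\Gamma(u)$ always gives a connected graph, so the local graphs of an $n$-CH graph are $(n-1)$-homogeneous for $n\geq 2$. This observation is also the starting point of \cite{DFPZ}.

Throughout the section, $\Gamma$ is a connected, locally finite, locally connected $4$-CH graph, and $G:=\Aut(\Gamma)$. The local graphs of $\Gamma$ are all isomorphic to one finite connected $3$-homogeneous graph $\Sigma$, and the $\mu$-graphs of $\Gamma$ all have the same order $c_2$. We first dispose of a familiar degenerate case (compare \cite[Lemma~7]{Gar1978}).

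\begin{lemma}
\label{lemma:imprimitive}
Either $\Gamma$ is as in Theorem~\ref{thm:main}\textup{(i)}, or $\Sigma$ is a primitive strongly regular graph.
\end{lemma}

\begin{proof}
Being connected and $2$-homogeneous, $\Sigma$ is complete or strongly regular. We may therefore suppose that it is complete multipartite, possibly with parts of size~$1$. Let $x$ and $y$ be at distance~$2$ in $\Gamma$. If $w\in\Gamma(x)\cap\Gamma(y)$, then $x$ and $y$ lie in the same part of $\Gamma(w)$, so every neighbour of $w$ in $\Gamma(x)$ is again adjacent to $y$. As $\Gamma(x)$ is connected, $\Gamma(x)\subseteq\Gamma(y)$, and equality holds by symmetry. Hence no two vertices are at distance~$3$, and $\Gamma$ is a finite regular complete multipartite graph. Local connectivity excludes $K_1$, and $K_{r,r}$ for $r\geq 2$.
\end{proof}

For the rest of the section, assume that $\Sigma$ is primitive with parameters $(v,k,\lambda,\mu)$, and let $\alpha:=\alpha(\Sigma)$. The next lemma shows that homogeneity extends to one disconnected subgraph, namely an edge together with an isolated vertex. Its first step is a special case of a theorem of Seinsche~\cite{Sein1974}.

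\begin{lemma}
\label{lemma:path}
The graph $\Gamma$ has diameter $2$. If $x$ and $y$ are distinct non-adjacent vertices of $\Gamma$, then $G_{x,y}$ is transitive on $\Gamma(x)\setminus\Gamma(y)$.
\end{lemma}

\begin{proof}
Identify $\Sigma$ with some $\Gamma(u)$, and choose distinct non-adjacent vertices $a$ and $c$ of $\Sigma$. The sets $\Sigma(a)\cap\Sigma(c)$ and $\Sigma(c)\setminus\Sigma(a)$ are non-empty. Suppose that all edges between them are present. Then a vertex of the second set has at least $\mu$ common neighbours with $c$, so $\lambda\geq\mu$. A vertex of the first has at least $k-\mu$ neighbours outside $\{a\}\cup\Sigma(a)$, so $k-\lambda-1\geq k-\mu$. These inequalities are incompatible. Thus $\Gamma(u)$ contains an induced path $(a,b,c,d)$.

A geodesic of length~$3$ in $\Gamma$ would be the image of this path under an element of $G$. This is impossible because $a$ and $d$ have the common neighbour $u$, so $\Gamma$ has diameter~$2$.

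Let $z\in\Gamma(x)\setminus\Gamma(y)$, and choose $w\in\Gamma(x)\cap\Gamma(y)$. Since $\Gamma$ is $4$-CH, some element of $G$ maps $(y,w,x,z)$ to $(a,u,c,d)$ if $w$ is adjacent to $z$, and to $(a,b,c,d)$ otherwise. In both cases $(y,x,z)$ lies in the $G$-orbit of $(a,c,d)$, and the result follows.
\end{proof}

\begin{prop}
\label{prop:key}
The restricted eigenvalues of $\Sigma$ are integers, and the following hold.
\begin{itemize}
\item[(i)] For some restricted eigenvalue $\tau$ of $\Sigma$,
\begin{equation}
\label{eq:first}
c_2=\frac{v(\mu-\tau)}{k-\tau}.
\end{equation}
\item[(ii)] If $\alpha>0$, then for some restricted eigenvalue $\theta$ of $\Sigma$ and some integer $\sigma$,
\begin{equation}
\label{eq:second}
(\theta+1)(\sigma+1)=-\alpha\qquad\text{and}\qquad c_2=1+\mu+\frac{\mu\alpha}{\mu+\theta\sigma}.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Fix distinct non-adjacent vertices $x$ and $y$ of $\Gamma$. Identify $\Sigma$ with $\Gamma(x)$, and let $A$ be its adjacency matrix. Put $M:=\Gamma(x)\cap\Gamma(y)$ and $N:=\Gamma(x)\setminus\Gamma(y)$. For $w\in M$, the neighbourhood of $w$ in $M$ is the $\mu$-graph of $x$ and $y$ in $\Gamma(w)\simeq\Sigma$. Hence $M$ is regular of valency $\mu$, and adjacent vertices of $M$ have $\mu-1-\alpha$ common neighbours in $M$. Since $\mu<k$, the set $N$ is non-empty.

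(i) By Lemma~\ref{lemma:path}, all vertices of $N$ have the same number of neighbours in $M$. Write this number as $\mu-\tau$. The characteristic vector $\chi$ of $M$ then satisfies
\[
A\chi=\tau\chi+(\mu-\tau)\one.
\]
The projection of $\chi$ to $\one^\perp$ is non-zero, so the integer $\tau$ is a restricted eigenvalue of $\Sigma$. The other is then an integer by \eqref{eq:srg}. Taking the inner product with $\one$ gives $kc_2=\tau c_2+(\mu-\tau)v$, which is \eqref{eq:first}.

(ii) The graph $M$ is neither edgeless nor complete, since $\mu>0$ and $\alpha>0$. For $w,w'\in M$, the graph $\{x,y,w,w'\}$ is connected, so $G_{x,y}$ is transitive on the pairs of distinct non-adjacent vertices of $M$. Thus $M$ is strongly regular, with parameters $(c_2,\mu,\mu-1-\alpha,\nu)$ for some $\nu$.

Let $z\in N$, and let $U$ be the space of vectors in $\mathbb{R}^M$ fixed by $G_{x,y,z}$. The graph $\{x,y,z,w\}$ is connected for every $w\in M$, so $G_{x,y,z}$ is transitive on each of the (possibly empty) sets $M\cap\Gamma(z)$ and $M\setminus\Gamma(z)$. Hence $U\cap\one^\perp$ has dimension at most~$1$. It is invariant under the adjacency matrix of $M$, so it lies in one of the two restricted eigenspaces of $M$. Let $\sigma$ be the corresponding eigenvalue, and let $E$ be the other restricted eigenspace, with eigenvalue $\theta$. Then $E$ is orthogonal to $U$, so every vector in $E$ has sum zero on $M\cap\Gamma(z)$.

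The group $G_{x,y}$ preserves $E$ and is transitive on $N$, so the last statement holds for all $z\in N$. Consequently a non-zero vector of $E$, extended by zero on $N$, is an eigenvector of $A$ with eigenvalue $\theta$ that is orthogonal to $\one$. Thus $\theta$ is a restricted eigenvalue of $\Sigma$.

Finally, apply \eqref{eq:srg} to $M$. As $\theta$ and $\theta+\sigma$ are integers, so is $\sigma$. Moreover $(\theta+1)(\sigma+1)=-\alpha$, $\nu=\mu+\theta\sigma$ and $(c_2-\mu-1)\nu=\mu\alpha\neq 0$. This gives \eqref{eq:second}.
\end{proof}

\section{Locally connected graphs}
\label{s:LC}

We now substitute the entries of Table~\ref{tab:list} into Proposition~\ref{prop:key}. We then show that the McLaughlin graph is an example, and complete the proof of Theorem~\ref{thm:main} in \S\ref{s:proof}.

\subsection{The local graph}
\label{s:local}

\begin{lemma}
\label{lemma:local}
Let $\Gamma$ and $\Sigma$ be as in \S\ref{s:CH}, with $\Sigma$ primitive. Then either $\Sigma$ is the Clebsch graph and $c_2=8$, or $\Sigma\simeq Q_5^-(3)$ and $c_2=56$.
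\end{lemma}

\begin{proof}
The restricted eigenvalues of the pentagon are irrational, so by Proposition~\ref{prop:key} and Theorem~\ref{thm:3hom}, $\Sigma$ or $\overline{\Sigma}$ appears in Table~\ref{tab:list}. In particular $\alpha>0$, and \eqref{eq:second} shows that $\theta+1$ divides $\alpha$.

If $\Sigma$ appears in Table~\ref{tab:list}, then, since $t$ is even, this condition leaves only the first four rows of Table~\ref{tab:compare}. If instead $\overline{\Sigma}$ appears there, then the condition says that one of the two tabulated eigenvalues, namely $-1-\theta$, divides the entry in the last column. Now
\begin{itemize}
\item $2n-5$ is odd and is congruent to $-1$ modulo $n-2$;
\item $2(t^2/2-1)$ is congruent to $-1$ modulo $t\pm1$;
\item $(q-2)(q^2+1)+1$ is congruent to $1$ modulo $q^2+1$, and to $-1$ modulo $q-1$.
\end{itemize}
So in the three infinite families we must have $n=3$, $t=-2$ or $q=2$, and $\theta=-2$. Then $\Sigma$ is $K_3\Box K_3$, which has already been listed, or the Clebsch graph, or the Schl\"afli graph. In the two sporadic cases, $\theta=-3$. This accounts for the last four rows of Table~\ref{tab:compare}.

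\begin{table}[ht]
\small
\renewcommand\arraystretch{1.25}
\begin{tabular}{lcccc}
\hline
$\Sigma$ & $\theta$ & $\sigma$ & $c_2$ by \eqref{eq:second} & $c_2$ by \eqref{eq:first}\\
\hline
$K_n\Box K_n$ & $-2$ & $0$ & $4$ & $2n$ or $n(4-n)$\\
$Q_5^-(q)$ & $q-1$ & $-q-1$ & $q^2(q^2+3)/2+2$ & $q^3+q+2$ or $2q^3+2$\\
$Q_5^-(q)$ & $-q^2-1$ & $0$ & $2q^2+2$ & $q^3+q+2$ or $2q^3+2$\\
McLaughlin & $2$ & $-16$ & $162$ & $135$ or $165$\\
\hline
Clebsch & $-2$ & $0$ & $8$ & $8$ or $32/3$\\
Schl\"afli & $-2$ & $0$ & $10$ & $9$ or $15$\\
complement of Higman--Sims & $-3$ & $4$ & $767/11$ & $70$ or $295/4$\\
complement of McLaughlin & $-3$ & $9$ & $112$ & $110$ or $140$\\
\hline
\end{tabular}
\medskip
\caption{The cases in which $\theta+1$ divides $\alpha$.}
\label{tab:compare}
\end{table}

It remains to compare the last two columns. For $Q_5^-(q)$, we have $2q^2<q^3+q<2q^3$ and $q^3+q<q^2(q^2+3)/2$, so the only possibility is $q^2(q^2+3)/2=2q^3$. This reduces to $(q-1)(q-3)=0$, whence $q=3$ and $c_2=56$. In the other rows, the columns agree only for the Clebsch graph, with $c_2=8$.
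\end{proof}

\subsection{The McLaughlin graph}
\label{s:McL}

Let $\Gamma$ be the McLaughlin graph, and let $G:=\Aut(\Gamma)=\McL{:}2$. We take the following information from the entries for $\McL$, $\PSU_4(3)$ and $\PSL_3(4)$ in~\cite{Atlas}.
\begin{itemize}
\item[(a)] The stabiliser of two non-adjacent vertices has a subgroup $L\simeq\PSL_3(4)$ of index~$2$. The group $L$ has no transitive action of degree $28$, and up to equivalence it has three of degree~$56$. Their characters decompose into irreducibles as $1+20+35_a$, $1+20+35_b$ and $1+20+35_c$.
\item[(b)] The stabiliser $G_u=\PSU_4(3){:}2_3$ acts faithfully on $\Gamma(u)\simeq Q_5^-(3)$, with $\PSU_4(3)$ acting as $\POmega_6^-(3)$. The isometries of the quadratic form induce $\PSU_4(3).(2^2)_{122}$, which does not contain $G_u$. Thus some element of $G_u$ is induced by a linear map that multiplies the form by $-1$.
\end{itemize}
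The next result is verified by computer in \cite{DFPZ}, and is also covered by a statement made without proof in \cite[\S2]{Cam2026}.

\begin{lemma}
\label{lemma:McL}
The McLaughlin graph is $4$-CH.
\end{lemma}

\begin{proof}
Fix an induced path $(x,u,y)$, and let $H:=G_{x,u,y}$. For non-empty $S\subseteq\{x,u,y\}$, let $X_S$ be the set of vertices outside the path whose set of neighbours on it is $S$. The graph $\Gamma$ is $3$-homogeneous by Theorem~\ref{thm:3hom}, and every connected non-complete graph contains an induced path of length~$2$. So it suffices to show that $H$ is transitive on each $X_S$, and that the pointwise stabiliser of a triangle is transitive on its common neighbours.

By $3$-homogeneity, $G_{x,y}$ is transitive on each of the sets
\[
\Gamma(x)\cap\Gamma(y)=\{u\}\cup X_{xuy}\cup X_{xy}\qquad\text{and}\qquad\Gamma(x)\setminus\Gamma(y)=X_{xu}\cup X_x,
\]
which have sizes $1+10+45$ and $20+36$. By (a), $L$ is transitive on both, and $L_u$ has three orbits on the first, necessarily the three parts shown. As $20$ is not a sum of distinct members of $\{1,10,45\}$, the two actions of $L$ are inequivalent. Their characters therefore have inner product~$2$, so $L_u$ has two orbits on the second set. Using also the symmetry between $x$ and $y$, we conclude that $H$ is transitive on $X_S$ whenever $S\neq\{u\}$.

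For $X_u$, identify $\Gamma(u)$ with $Q_5^-(3)$, with quadratic form $Q$ and bilinear form $B$. Write $x=\langle e\rangle$ and $y=\langle f\rangle$ with $B(e,f)=1$, and let $W:=\langle e,f\rangle^\perp$. Then $X_u$ consists of the points $\langle g\rangle$ with $g=e-Q(w)f+w$, where $w\in W$ and $Q(w)=\pm1$. The subgroup $\Omega(W)=\Omega_4^-(3)$ of $H$ is transitive on the points of each sign (see \cite[\S2.10]{KleLie1990}). The sign is $-B(e,f)B(f,g)B(g,e)$, and over $\mathbb{F}_3$ this expression does not depend on the vectors chosen to span the three points. Since $\POmega_6^-(3)$ is transitive on ordered pairs of non-orthogonal points, (b) provides an element of $H$ that multiplies $B$ by $-1$. It interchanges the two signs, so $H$ is transitive on $X_u$.

Lastly, let $p\in X_{xuy}$. The common neighbours of the triangle $\{u,x,p\}$ are the two remaining points of the line $xp$ in $\Gamma(u)$, and both lie in $X_{xu}$. Some element of $H$ maps one to the other. This element preserves the line, so it fixes $p$, the only neighbour of $y$ on the line.
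\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{s:proof}

Let $\Gamma$ be a connected, locally finite, locally connected $4$-CH graph that is not listed in (i). By Lemmas~\ref{lemma:imprimitive} and~\ref{lemma:path}, its local graph is primitive, say with parameters $(v,k,\lambda,\mu)$, and $\Gamma$ has diameter~$2$. Thus $\Gamma$ is strongly regular with parameters
\[
\bigl(1+v+v(v-k-1)/c_2,\ v,\ k,\ c_2\bigr).
\]
By Lemma~\ref{lemma:local}, these are $(27,16,10,8)$ or $(275,112,30,56)$, so $\Gamma$ is the Schl\"afli graph or the McLaughlin graph by Theorem~\ref{thm:unique}.

Conversely, the graphs in (i) are plainly homogeneous, the Schl\"afli graph is $4$-homogeneous (see \S\ref{s:results}), and the McLaughlin graph is $4$-CH by Lemma~\ref{lemma:McL}.

If the Schl\"afli graph or the McLaughlin graph were $5$-CH, then its local graph would be $4$-homogeneous, as would the complement of that graph. So the Clebsch graph or the complement of $Q_5^-(3)$ would be $4$-CH. These graphs have parameters $(16,10,6,6)$ and $(112,81,60,54)$. Both are connected, and both are locally connected since $\lambda>k/2$. Neither occurs in (i)--(iii), contrary to the classification just proved. \qed

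\end{document}
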